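\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\T}{\mathbb T^d}
\newcommand{\cB}{\mathbb B}\newcommand{\rB}{{\rm B}}
\newcommand{\sM}{\mathsf M}\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}\newcommand{\se}{\mathsf e}
\newcommand{\sa}{\mathsf a}\newcommand{\sbb}{\mathsf b}
\newcommand{\e}{\varepsilon}\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}\newcommand{\vt}{\vartheta}
\newcommand{\KK}{\mathscr K}\newcommand{\DD}{\mathscr D}
\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\Dio}{{\rm Dioph}_\alpha^\tau}
\newcommand{\id}{{\rm id}}\newcommand{\av}[1]{\langle #1\rangle}
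\DeclareMathOperator{\meas}{meas}

\title{\bf Arnold's global KAM theorem with optimal threshold\\ and sharp measure estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine, up to a constant depending only on the dimension $d$ and on the Diophantine exponent, the smallness threshold in Arnold's global KAM theorem for real--analytic Hamiltonians $K+\e P$. Below the threshold there is a $C^\infty$ symplectic conjugacy to an integrable system on the Diophantine set; above it the conclusion can fail, for all values of the parameters. We then bound the relative measure of the complement of the Kolmogorov set by $C(d)(1+\log\theta)\,s^{-3d/4}\rho^{-1}(\e\|P\|\|K_{yy}^{-1}\|)^{1/2}$, where $\rho,s$ are the analyticity radii and $\theta=\|K_{yy}\|\|K_{yy}^{-1}\|$. This bound is optimal except possibly for the logarithm, which is absent for quadratic $K$.
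\end{abstract}

\section{Introduction}
\begin{itemize}
\item[\bf a.] Let $H(y,x)=K(y)+\e P(y,x)$ be real--analytic, with radius of analyticity $\rho$ in the actions $y\in\R^d$ and $s\le1$ in the angles $x\in\T$. Let $\sM,\sL,\sP$ bound $K_{yy}$, $K_{yy}^{-1}$, $P$, and put $\theta=\sM\sL$. A \emph{global} KAM theorem \cite{A,P82} constructs at once all invariant tori with $(\alpha,\tau)$--Diophantine frequency, analytic on a strip of width $s_*<s$, together with a symplectic map which integrates $H$ on their union. With $\nu=\tau+1$, Chierchia and Koudjinan \cite[Theorem 1]{CK} prove such a theorem when
\[
\alpha\le C\,\frac\rho\sL\qquad\text{and}\qquad
\e\sP\le c\,\frac{\alpha^2(s-s_*)^{7\nu+4d+2}}{\sM\,\theta^6}\,,
\]
for constants depending on $d,\tau$. Theorem~\ref{T1} below replaces these conditions by
\begin{equation}\label{star}
\e\sP\le c\,\min\Big\{\frac{\alpha^2(s-s_*)^{2\nu}}{\sM}\,,\ \frac{\rho^2}{\sL}\Big\}\,.
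\end{equation}
Theorem~\ref{T2} shows that \eqref{star} is also necessary, up to the value of $c$, for every choice of $\alpha,s,s_*,\rho,\sM,\sL$.

\item[\bf b.] The closest earlier result is P\"oschel's theorem with parameters \cite{P01}, with the corrected proof by Bounemoura \cite{B}. It concerns $s_*=s/2$. Applied to $H$, it gives a Lipschitz family of tori if $\e\sP\le c\min\{\alpha^2s^{2\nu}/\sM,\ \rho^2/(\theta\sL)\}$. As explained in \cite{B}, the threshold for a $C^l$ family obtained in this way tends to zero as $l\to\infty$, and $C^\infty$ regularity costs a larger power of $s$. For a single torus the power $2\nu$ also appears in \cite[Theorem 3.1]{Pa}, with constants depending on the Hessian and its inverse. What is new in Theorems~\ref{T1} and \ref{T2} is the removal of the last factor $\theta$, the smooth symplectic conjugacy at the exponent $2\nu$ for any $s_*$, and the optimality.

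\item[\bf c.] The complement of the Kolmogorov set (the union of the primary KAM tori) has measure $O(\sqrt\e)$ \cite{N,P82}. The dependence of the constant on the data was studied by Biasco and Chierchia \cite{BC} and in \cite{CK}. To compare results, write the bound on the relative measure as $\Gamma\sqrt{\e\sP\sL}/\rho$. In \cite[Theorem 4]{CK}, $\Gamma$ is at least of order $\theta^{9/2}s^{-(7\nu+4d+2)/2}$. In \cite{BC} it is $s^{-3\nu}$ times powers of condition numbers of $K_{yy}$. Theorem~\ref{T1} gives $\Gamma=C\theta^{1/2}s^{-\nu}$ (Theorem~\ref{T3}). In all these bounds $\nu>d$.

Our second main result, Theorem~\ref{T4}, gives for every $\e>0$
\[
\Gamma=C(d)\,(1+\lambda)\,s^{-3d/4}.
\]
Here $\lambda$ measures the area of the resonant hypersurfaces. It is at most $C(1+\log\theta)$, and at most $C\deg K$ for polynomial $K$. Theorem~\ref{T5} shows that $\Gamma$ cannot be smaller than $c\,s^{-3d/4}$. The gain over Theorem~\ref{T3} comes from replacing the Diophantine class by a set of frequencies adapted to $K$ and $P$.

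\item[\bf d.] {\bf Remarks}

(i) The iteration is Kolmogorov's, with a modifying term as in \cite{M} and R\"ussmann's small divisor estimate \cite{R}. Solving equations up to flat terms by cutting off in the frequency follows \cite{EFK}. The use of a weighted Fourier truncation is advocated in \cite{B}, after R\"ussmann. That the tori move by $O(\e/\alpha)$ is known from \cite{V,B}. The exponent $3d/4$ is the one suggested by adding up the widths of the resonances, as in Chirikov's heuristics \cite{Ch}.

(ii) Unlike \cite{CK}, we do not compute the numerical constants. We do not know whether the factor $\log\theta$ can always be removed. Secondary tori, for which see \cite{BC2}, are not counted.

\item[\bf e.] In \S\,2 we state the KAM theorem and prove its optimality. Measure estimates are in \S\,3. Appendix A contains the iteration, on which both Theorems~\ref{T1} and \ref{T4} rest, and the proof of Theorem~\ref{T1}. Appendix B collects the tools.
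\end{itemize}

\section{The global KAM theorem}
\subsection{Notations}
\begin{itemize}
\item Throughout, $d\ge2$. On $\CC^d$, $|\cdot|$ is the sup--norm, $|\cdot|_1,|\cdot|_2$ are the usual norms, and $x\cdot y=\sum x_jy_j$. Matrices carry the operator norm $\|\cdot\|$ of the sup--norm.
\item $\rB_t(y)$ is the real ball of radius $t$. For $D\subseteq\R^d$, $D_t$ and $\cB_t(D)$ are its real and complex open $t$--neighbourhoods. Also $\T=\R^d/2\pi\Z^d$ and $\T_t=\{|{\rm Im}\,x|<t\}/2\pi\Z^d$.
\item $\Dio=\{\om\in\R^d:|\om\cdot k|\ge\alpha|k|_1^{-\tau}\ \ \forall\,k\in\Z^d\setminus\{0\}\}$.
\item $f_k$ are the Fourier coefficients of $f$, $\av f=f_0$, and $D_\om f=\om\cdot f_x$. We use the mean--square norm $[f]_t=\sup\{\av{|f(\cdot+ib)|^2}^{1/2}:b\in\R^d,\ |b|<t\}$.
\item A \emph{KAM torus} of frequency $\om$ is an invariant real--analytic Lagrangian graph over $\T$ with a real--analytic parametrization $\vt\mapsto(y(\vt),\vt+u(\vt))$ which conjugates the flow to $\vt\mapsto\vt+\om t$, where $\om$ is Diophantine.
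\item $C,c$ denote positive constants, which may change from line to line and depend only on $d,\tau$ (only on $d$ in \S\S\,3.2, 3.3). We write $\se=\e\sP$.
\end{itemize}
Our standing assumption is that $\emptyset\ne D\subseteq\R^d$, $\rho,\e>0$, $0<s\le1$, and that $K,P$ are holomorphic on $\cB_\rho(D)$ and $\cB_\rho(D)\times\T_s$, real for real arguments, and satisfy there
\begin{equation}\label{hyp}
\|K_{yy}\|\le\sM,\qquad\|K_{yy}^{-1}\|\le\sL,\qquad|P|\le\sP .
\end{equation}
We put $H=K+\e P$ and $\theta=\sM\sL\ge1$.

\subsection{KAM Theorem}
\begin{theorem}\label{T1}
Assume \eqref{hyp}. Let $\tau\ge d-1$, $\alpha>0$, $0<s_*<s$, and define
\[
\nu=\tau+1,\qquad\s=s-s_*,\qquad h=\alpha\s^\nu,\qquad
\eta=\e\sP\max\Big\{\frac{\sM}{h^2},\frac{\sL}{\rho^2}\Big\},
\]
and $\DD^*=\{y\in D_{\rho/4}:K_y(y)\in\Dio\}$. There is $c_*=c_*(d,\tau)>0$ such that, if $\eta\le c_*$, there exist a $C^\infty$ embedding $Y^*:D_{\rho/4}\to D_{\rho/3}$, a function $K_*\in C^\infty(D_{\rho/3})$ and a $C^\infty$ symplectic embedding
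\[
\phi_*=\id+(v_*,u_*):D_{\rho/3}\times\T\to D_{\rho/2}\times\T,
\]
holomorphic in $x\in\T_{s_*}$, with the following properties. With $\DD_*=Y^*(\DD^*)$,
\begin{align}
\partial K_*\circ Y^*&=K_y&&\text{on }\DD^*,\label{c1}\\
\partial^\beta(H\circ\phi_*-K_*)&=0&&\text{on }\DD_*\times\T,\text{ for every multi--index }\beta.\label{c2}
\end{align}
The set $\KK=\phi_*(\DD_*\times\T)$ is a union of KAM tori, which are Kolmogorov non--degenerate: $\det\partial^2K_*\ne0$ on $\DD_*$. Moreover, for $x\in\T_{s_*}$,
\begin{gather}
|Y^*-\id|\le C\se\Big(\frac1h+\frac\sL\rho\Big),\quad
\|\partial Y^*-1\|\le C\eta\Big(1+\eta\frac{\sL h}\rho\Big),\quad
|\det\partial Y^*-1|\le C\eta,\label{e1}\\
|v_*|\le C\se/h,\qquad|u_*|\le C\s\eta,\qquad\|\partial_xu_*\|\le C\eta\le\tfrac12,\label{e2}\\
D_{\rho/8}\times\T\subseteq\phi_*\big(Y^*(D_{\rho/4})\times\T\big).\label{cover}
\end{gather}
\end{theorem}
The proof is in Appendix A.

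\begin{remark}
(i) The setting of \cite{CK} corresponds to taking for $D$ the set called $\widehat\DD$ there. If $\alpha\le C\rho/\sL$, as assumed in \cite{CK}, then $\eta\le C\se\sM/h^2$, and the first two bounds in \eqref{e1} give ${\rm Lip}_D(Y^*-\id)\le C\eta$.

(ii) The bounds \eqref{e2} contain neither $\theta$ nor logarithms. Their powers of $\s$ differ from those displayed in the arXiv version of \cite{CK}. They cannot be improved, since they are attained to first order in $\e$ by the pendulum used below, with $s_*=s/2$.
\end{remark}

\subsection{Optimality of the threshold}
\begin{theorem}\label{T2}
There is $C_*=C_*(d,\tau)$ with the following property. Let the parameters in Theorem~\ref{T1} be arbitrary, with $\sM\sL\ge1$ and $\eta\ge C_*$. Then there are $D=\{y_0\}$ and $K,P$ satisfying \eqref{hyp}, with $\om=K_y(y_0)\in\Dio$, for which the conclusion of Theorem~\ref{T1} fails. More precisely, one can arrange the following.
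\begin{itemize}
\item[\rm(i)] If $\se\sL\ge C_*\rho^2$, there is no KAM torus at all.
\item[\rm(ii)] If $\se\sM\ge C_*h^2$ and $s_*\ge s/2$, there is no KAM torus of frequency $\om$ with $u$ holomorphic on $\T_{s_*}$.
\item[\rm(iii)] If $\se\sM\ge C_*h^2$ and $s_*<s/2$, there is no KAM torus of frequency $\om$ when $d\ge3$, and none with $\|u'\|\le1/2$ when $d=2$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Take $\om\in\Dio$, $y_0=0$, $K=\om\cdot y+y\cdot y/(2\sL)$ and $\e P=z\cdot y-y\cdot y/(2\sL)$, where $z$ is tiny and $\om+z$ is resonant. Then $|\e P|\le d\rho^2/\sL$ and $H=(\om+z)\cdot y$.

In the other cases take $\om$ and $k=k_1$ (and $k_2$ if $d\ge3$) from Lemma~\ref{arith}, with $N=\lceil C/\s\rceil$ so large that $|k|_1\s\ge2$. Let $K=\frac\sM2\,y\cdot y$ and $y_0=\om/\sM$. We show that the existence of the torus forces $\se\sM\le Ch^2$.

(ii) Let $\e P=-\se\,e^{-|k|_1s}\cos(k\cdot x)$, $\gamma=\sM\se\,e^{-|k|_1s}|k|_2^2$ and $w=k\cdot\om$. We may assume $0<w\le C\alpha\s^\tau$. On the torus, $\varphi=k\cdot x$ solves $\ddot\varphi=-\gamma\sin\varphi$ with mean speed $w$, so it gains exactly $2\pi$ in time $2\pi/w$. Hence $k\cdot u$ is invariant under translation by $2\pi\om/w$. As $\om$ is non--resonant, the Fourier support of $k\cdot u$ lies in $\Z k$. Thus $k\cdot(\vt+u(\vt))=\Phi(k\cdot\vt)$, and after a shift of $\vt$,
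\begin{equation}\label{pend}
\Phi(0)=0,\qquad\Phi'^2=\Phi'(0)^2-4\gamma w^{-2}\sin^2(\Phi/2),\qquad\Phi'(0)=\max\nolimits_\R\Phi'\ge1 .
\end{equation}
If $u$ is holomorphic on $\T_{s_*}$, then $\Phi$ is holomorphic on the strip of width $t_*=|k|_1s_*\ge2$. By \eqref{pend}, the real function $\chi(t)=-i\Phi(it)$ satisfies $\chi\ge t$ and $\chi'\ge2\sqrt\gamma\,w^{-1}\sinh(\chi/2)$ on $[0,t_*)$. Integrating over $[t_*-1,t_*)$,
\[
1\le\frac{w}{2\sqrt\gamma}\int_{t_*-1}^\infty\frac{d\chi}{\sinh(\chi/2)}\le\frac{Cw}{\sqrt\gamma}\,e^{-t_*/2}.
\]
That is, $\sM\se\,e^{-|k|_1\s}|k|_2^2\le Cw^2$, whence $\se\sM\le Ch^2$.

(iii) Now $|k_i|_1s\le C$. For $d=2$ use the same $P$. Since $\Phi'-1$ is an eigenvalue of $u'$, \eqref{pend} gives $4\gamma w^{-2}\le\Phi'(0)^2\le9/4$, and again $\se\sM\le Ch^2$.

For $d\ge3$ we use a variant of the classical bump argument (compare \cite{Ba}; see \cite{CW} for destruction of a given torus in $C^r$ norms). Let
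\[
V(\varphi)=(1-\cos\varphi_1)(1-\cos\varphi_2),\qquad\varphi_i=k_i\cdot x,\qquad\e P=-\se'V,
\]
with $\se'=c\,\se$ so that \eqref{hyp} holds. Let $\Pi$ be the orthogonal projection on the plane spanned by $k_1,k_2$. The torus is a graph $y=\nabla\mathcal S$, with $\mathcal S-\xi\cdot x$ periodic for some $\xi$. The first integral $(1-\Pi)y$ is constant on it, and so equals both $(1-\Pi)\xi$ and $(1-\Pi)\om/\sM$. By conservation of energy, $\sM|\Pi y|_2^2=2\se'(V+\delta)$ on the torus, for some $\delta\ge0$.

Restrict $\mathcal S$ to the plane and use $\varphi$ as coordinates there. By Lemma~\ref{arith}, $|\nabla_\varphi\mathcal S|$ is comparable to $\ell\sqrt{V+\delta}$, where $\ell=N^{-1}\sqrt{\se'/\sM}$. There is no critical point inside the square $[0,2\pi]^2$. So the oscillation of $\mathcal S$ on the square equals that on its boundary, which is at most $C\ell\sqrt\delta$. Following the gradient line from the centre for unit length shows that the oscillation is at least $c\ell$. Hence $\delta\ge c$.

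The time average of $\frac d{dt}\mathcal S=\sM|y|_2^2$ is $\xi\cdot\om$. Therefore $\Pi\xi\cdot\Pi\om\ge2\se'\delta$. Also $|\Pi\xi|_2^2\le\max|\Pi y|_2^2\le2\se'(4+\delta)/\sM$. It follows that
\[
c\,\sM\se\le\frac{2\sM\se'\delta^2}{4+\delta}\le|\Pi\om|_2^2\le C\alpha^2N^{-2\nu}\le Ch^2.\qedhere
\]
\end{proof}

\section{Measure estimates}
In this section $D$ is bounded. For a measurable $\mathscr A\subseteq\R^d\times\T$ put
\[
\mathfrak m(\mathscr A)=\frac{\meas\big((D_{\rho/8}\times\T)\setminus\mathscr A\big)}{\meas(D_{\rho/8}\times\T)} .
\]
A maximal $\rho/8$--separated subset of $D$ has at most $C\rho^{-d}\meas D_{\rho/8}$ points, and the balls of radius $\rho/4$ around them cover $D_{\rho/8}$. In the same way, $\meas D_\rho\le C\meas D_{\rho/8}$.

\subsection{Tori with a given Diophantine constant}
\begin{theorem}\label{T3}
Under the assumptions of Theorem~\ref{T1}, if $\tau>d-1$, then $\mathfrak m(\KK)\le C\sL\alpha/\rho$. For the smallest admissible $\alpha$ this reads $\mathfrak m(\KK)\le C\theta^{1/2}\s^{-\nu}\sqrt{\e\sP\sL}/\rho$.
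\end{theorem}
\begin{proof}
Since $\phi_*$ preserves volume, \eqref{cover} and \eqref{e1} bound the numerator of $\mathfrak m(\KK)$ by $C\meas(D_{\rho/4}\setminus\DD^*)$. Fix $k\ne0$, and put $t=\alpha|k|_1^{-\nu}$ and $\Sigma=\{y\in D_{\rho/4}:|k\cdot K_y|<t|k|_1\}$. Let $z$ be the vector of the signs of the components of $k$, and let $G$ be as in Lemma~\ref{G}. The sets $G(\Sigma,2jtz)$, for integers $0\le j\le c\rho/(\sL t)$, lie in $D_\rho$ and have measure at least $\frac12\meas\Sigma$. They are disjoint, because $k\cdot K_y/|k|_1\in((2j-1)t,(2j+1)t)$ on the $j$--th one. So $\meas\Sigma\le C\sL t\rho^{-1}\meas D_\rho$. Now sum over $k$, using $\nu>d$.
\end{proof}

\subsection{The whole Kolmogorov set}
Let $\KK_{\rm tot}$ be the union of all KAM tori of $H$ in $D_\rho\times\T$. It is $\sigma$--compact by Montel's theorem. For $k\in\Z^d\setminus\{0\}$ let
\[
q_k(y)=\frac{|K_{yy}(y)k|}{|k\cdot K_y(y)|},\qquad
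\lambda=\sup_{y_0\in D,\ k\ne0,\ t>0}\frac{\meas\{y\in\rB_{\rho/2}(y_0):q_k(y)>1/t\}}{t\,\rho^{d-1}} .
\]
To first order, $1/q_k$ is comparable to the distance in action space from the resonance $k\cdot K_y=0$. Thus $\lambda$ plays the role of the maximal section in \cite[Theorem 5]{CK}.

\begin{theorem}\label{T4}
Assume \eqref{hyp}. There is $C=C(d)$ such that, for every $\e>0$,
\begin{equation}\label{main}
\mathfrak m(\KK_{\rm tot})\le C(1+\lambda)\,\frac{\sqrt{\e\sP\sL}}{\rho\,s^{3d/4}} .
\end{equation}
One has $\lambda\le C(1+\log\theta)$, and $\lambda\le C\deg K$ if $K$ is a polynomial. The bound \eqref{main} remains true if only tori whose projection to the actions has diameter at most $\sqrt{\e\sP\sL}$ are counted.
\end{theorem}
By the last sentence, requiring the tori to stay in a prescribed domain, as is done in \cite{CK}, costs only a boundary layer of width $\sqrt{\e\sP\sL}$.

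\begin{proof}
The bounds on $\lambda$ are Lemma~\ref{area}. We let $\KK_{\rm tot}$ stand for the smaller set in the last sentence of the theorem. Put
\[
\mathsf p=\frac{\sqrt{\sL\se}}{\rho\,s^{3d/4}},\qquad r=s^{d/4}\sqrt{\sL\se},\qquad h=\frac r\sL,\qquad n(y)=\meas\{x:(y,x)\notin\KK_{\rm tot}\}.
\]
We may assume $\mathsf p\le c$, since otherwise \eqref{main} is trivial. By the covering above, it suffices to prove that for each $y_0\in D$
\begin{equation}\label{loc}
\int_{\rB_{\rho/4}(y_0)}n\le C\lambda\,\mathsf p\,\rho^d .
\end{equation}
We work in the cells $\cE_t(y_1)=\{y\in\R^d:\sL|K_{yy}(y_1)(y-y_1)|<t\}\subseteq\rB_t(y_1)$. In most cells of radius $r$ we remove $P$ by one translation of the actions, and then apply Proposition~\ref{P}.

\medskip\noindent{\it Step 1: two estimates on average.} By the definition of $\lambda$, for $\beta\in\{4/3,2\}$ and $a\ge0$ the integral of $\min(1,aq_k)^\beta$ over $\rB_{\rho/2}(y_0)$ is at most $4\lambda\rho^{d-1}a$. Hence, for any $a_k\ge0$,
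\begin{equation}\label{weak}
\int_{\rB_{\rho/2}(y_0)}\min\Big\{1,\sum_{k\ne0}(a_kq_k)^\beta\Big\}\le4\lambda\rho^{d-1}\sum_{k\ne0}a_k .
\end{equation}
Let $\pi_k=\e\,e^{3|k|_1s/4}\sup_{\rB_{\rho/2}(y_0)}|P_k|$. The square of this supremum is at most $C$ times the mean of $|P_k|^2$ over $\cB_\rho(y_0)$. Parseval's identity therefore gives $\sum\pi_k^2e^{|k|_1s/2}\le C\se^2$, and so $\sum\pi_k\le C\se s^{-d/2}$. By \eqref{weak}, the function
\begin{equation}\label{kap}
\kappa=\Big(\sum_{k\ne0}(\sL\pi_kq_k/r)^{4/3}\Big)^{3/4}\quad\text{satisfies}\quad
\int_{\rB_{\rho/2}(y_0)}\min(1,\kappa)^{4/3}\le C\lambda\,\mathsf p\,\rho^d .
\end{equation}
Next put $\s=s/2$. Let $\mathcal B$ be the set of $y\in\rB_{\rho/2}(y_0)$ such that, for some integer $j\ge0$,
\[
\Big(\sum_{0<|k|_1\le2^{j+1}/\s}q_k(y)^2/|k|^2\Big)^{1/2}>\frac{2^{jd}\s}r .
\]
Since $\sum_{0<|k|_1\le N}|k|^{-1}\le CN^{d-1}$, \eqref{weak} gives
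\begin{equation}\label{bad}
\meas\mathcal B\le C\lambda\rho^{d-1}r\s^{-d}\sum_j2^{-j}\le C\lambda\,\mathsf p\,\rho^d .
\end{equation}

\noindent{\it Step 2: removing the perturbation in a cell.} Fix $y_1\in\rB_{3\rho/8}(y_0)$ such that $\om_1=K_y(y_1)$ is non--resonant and $\kappa=\kappa(y_1)\le c$. Put $A=K_{yy}(y_1)$ and $|I|_\bullet=\sL|AI|\ge|I|$. Define
\[
v(x)=-\e\sum_{k\ne0}\frac{k\,P_k(y_1)}{\om_1\cdot k}\,e^{ik\cdot x}.
\]
This is a real gradient, and $\om_1\cdot v=\e P_0(y_1)-\e P(y_1,\cdot)$. Note that $|k|_\bullet/|\om_1\cdot k|=\sL q_k(y_1)$. The Hausdorff--Young and H\"older inequalities give
\begin{equation}\label{v}
\big[\,|v|_\bullet^2\,\big]_{s/2}\le C\kappa^2r^2,\qquad
\sup_{\T_{s/2}}|v|_\bullet\le C\kappa rs^{-d/4}=C\kappa\sqrt{\sL\se}.
\end{equation}
For complex $\xi,I$ with $|\xi|_\bullet<4r$, $|I|_\bullet<r$, and for $x\in\T_{s/2}$, write $y=y_1+\xi$ and
\[
F(I,x;\xi)=H(y+v(x)+I,x)-K(y)-\e P_0(y_1)-K_y(y)\cdot I .
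\]
All actions involved are within $\bullet$--distance $C\mathsf p\rho$ of $y_1$. By Lemma~\ref{cell}, $\|K_{yy}A^{-1}-1\|\le C\mathsf p$ at these points. As $\e\|P_{yy}\|\le C\mathsf p^2/\sL$, we get $|F_{II}J|\le2(h/r)|J|_\bullet$. Furthermore,
\begin{align*}
F(0,x)&=\big(K(y+v)-K(y)-K_y(y)\cdot v\big)+(K_y(y)-\om_1)\cdot v+\e\big(P(y+v,x)-P(y_1,x)\big),\\
F_I(0,x)&=K_y(y+v)-K_y(y)+\e P_y(y+v,x).
\end{align*}
Hence
\[
|F(0,x)|\le C\Big(\frac{|v|_\bullet^2}\sL+h|v|_\bullet+\frac\se\rho(r+|v|_\bullet)\Big),\qquad
|F_I(0,x)|\le C\Big(\frac{|v|_\bullet}\sL+\frac\se\rho\Big).
\]
Since $\se/(\rho h)\le\mathsf p$, \eqref{v} shows that \eqref{Fhyp} holds on $\T_{s/2}$ with $\zeta=C(\kappa+\mathsf p)$. We apply Proposition~\ref{P} with $s$ replaced by $\s=s/2$, with $\nu=d+1$, and with $\Delta$ the set of all vectors satisfying \eqref{SD}. These vectors are Diophantine. We obtain $S,u,\mu$.

\medskip\noindent{\it Step 3: the tori in a cell.} For real $\xi$ with $|\xi|_\bullet<3r$, let $\Omega(\xi)$ be the fixed point of the contraction $\om\mapsto K_y(y_1+\xi)+\mu(\xi,\om)$. Put $\Psi_x(\xi)=\xi+S_x(x;\xi,\Omega(\xi))$. If $\Omega(\xi)\in\Delta$, then by \eqref{E1} and \eqref{E2} the graph of
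\[
x\mapsto y_1+v(x)+\Psi_x(\xi)
\]
is a KAM torus. By \eqref{v} and \eqref{Pest}, its projection has diameter at most $\sqrt{\sL\se}$.

Consider the maps
\[
\Psi_x,\qquad A^{-1}(\Omega-\om_1),\qquad A^{-1}\big(K_y(y_1+\cdot)-\om_1\big),
\]
the first two on $\{|\xi|_\bullet<3r\}$ and the third on $\{|\xi|_\bullet<4r\}$. We use \eqref{Pest}, Cauchy estimates in $\xi$, and Lemma~\ref{cell}. In the norm $|\cdot|_\bullet$, each map moves points by at most $C\zeta r$, and its derivative is within $C\zeta$ of the identity. So each is injective, with Jacobian in $[\frac12,2]$. The image of the first contains $\{|\xi|_\bullet<2r\}$, and the image of the third contains that of the second. Consequently, whenever $|v(x)|_\bullet<r$,
\begin{align*}
\meas\{y\in\cE_r(y_1):(y,x)\notin\KK_{\rm tot}\}&\le2\meas\{|\xi|_\bullet<3r:\Omega(\xi)\notin\Delta\}\\
&\le8\meas\{y\in\cE_{4r}(y_1):K_y(y)\notin\Delta\}.
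\end{align*}
On $\cE_{4r}(y_1)$ we have $|k|_\bullet/|k\cdot K_y(y)|\le2\sL q_k(y)$. So if \eqref{SD} fails for $K_y(y)$ at some $N\in[2^j/\s,2^{j+1}/\s]$, then $y\in\mathcal B$. By \eqref{v}, the set of $x$ with $|v(x)|_\bullet\ge r$ has measure at most $C\kappa^4$. Thus
\begin{equation}\label{mean}
\frac1{\meas\cE_r(y_1)}\int_{\cE_r(y_1)}n\ \le\ C\min(1,\kappa(y_1))^{4/3}+C\,\frac{\meas(\mathcal B\cap\cE_{4r}(y_1))}{\meas\cE_r(y_1)} .
\end{equation}
This is trivial if $\kappa(y_1)>c$, so it holds for almost every $y_1\in\rB_{3\rho/8}(y_0)$.

\medskip\noindent{\it Step 4: integration.} By Lemma~\ref{cell}, if $y\in\cE_t(y')$ with $t\le4r$ and $y'\in\rB_{\rho/2}(y_0)$, then $y'\in\cE_{2t}(y)$, and $\cE_r(y)$, $\cE_r(y')$ have comparable measures. Integrate \eqref{mean} in $y_1$ and use Fubini's theorem. The left side gives at least $c\int_{\rB_{\rho/4}(y_0)}n$, and the last term at most $C\meas\mathcal B$. Now \eqref{kap} and \eqref{bad} yield \eqref{loc}.
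\end{proof}

\subsection{Sharpness}
\begin{theorem}\label{T5}
Let $K=y\cdot y/(2\sL)$ and $D=\{0\}$. For all $\sL,\sP,\rho>0$ and $0<s\le1$ there is a trigonometric polynomial $P(x)$, with $|P|\le\sP$ on $\T_s$, such that $\mathfrak m(\KK_{\rm tot})\ge c(d)\,s^{-3d/4}\sqrt{\e\sP\sL}/\rho$ for all sufficiently small $\e$.
\end{theorem}
\begin{proof}
By scaling, let $\sL=\sP=\rho=1$. Let $n$ be the power of $2$ in $(\frac1{2s},\frac1s]$, and $\mathcal Q=[n,2n)^d\cap\Z^d$. The Rudin--Shapiro polynomial \cite{Ru} has $n$ consecutive coefficients $\pm1$ and modulus at most $\sqrt{2n}$ on the circle. Taking products, we find signs for which
\[
P=a\sum_{k\in\mathcal Q}\pm\cos(k\cdot x),\qquad a=c\,n^{-d/2},
\]
is bounded by $1$ on $\T_s$. At least $cn^d$ vectors $k\in\mathcal Q$ are primitive. Fix one; it is parallel to no other element of $\mathcal Q$. Write its term in $P$ as $-a\cos\varphi$, where $\varphi-k\cdot x\in\{0,\pi\}$. Let a prime denote the derivative in the slow time $t'=|k|_2\sqrt{\e a}\,t$. Consider the initial data with
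\begin{equation}\label{data}
|y|<\tfrac18,\qquad|\varphi|,|\varphi'|\le\tfrac12,\qquad|l\cdot y|\ge\delta\quad\forall\,l\in\mathcal Q\setminus\{k\}.
\end{equation}
For a small $\delta=\delta(n,d)$ and all small $\e$, these sets are pairwise disjoint and have measure at least $c\sqrt{\e a}$. As $n^d\sqrt a\ge cs^{-3d/4}$, it suffices to show that they avoid $\KK_{\rm tot}$.

For $0\le t'\le2\pi$ the actions move by $O(\sqrt\e)$. An integration by parts gives $\int_0^te^{il\cdot x}dt=O(1)$ for $l\in\mathcal Q\setminus\{k\}$. Thus $\varphi$ is $O(\sqrt\e)$--close to the solution of $\varphi''=-\sin\varphi$ with the same data, and $\cos\varphi\ge1/2$ on this interval, uniformly on \eqref{data}.

We now use the conjugate point criterion of converse KAM theory (compare \cite{MMS}). Suppose that the orbit lies on an invariant graph $y=\nabla\mathcal S$. Put $\hat k=k/|k|_2$ and $z=\mathcal S_{xx}\hat k\cdot\hat k$. Differentiating the Hamilton--Jacobi equation twice gives $\dot z+z^2+\e P_{xx}\hat k\cdot\hat k\le0$. Multiply by $\chi^2$, where $\chi=\sin(t'/2)$, and integrate. This gives $\int\e P_{xx}\hat k\cdot\hat k\,\chi^2dt\le\int\dot\chi^2dt$, that is,
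\[
\int_0^{2\pi}\chi^2\cos\varphi\,dt'\le\frac14\int_0^{2\pi}\chi^2dt'+O(\sqrt\e).
\]
This is false for small $\e$.
\end{proof}

\appendix
\numberwithin{equation}{section}
\section{Proof of Theorem~\ref{T1}}
Let $0<\s\le s\le1$, $\nu\ge1$ and $r,h>0$. Let $|\cdot|_\bullet\ge|\cdot|$ be a norm on $\CC^d$, invariant under conjugation, with operator norm $\|\cdot\|_\bullet$. Let $\Delta\subseteq\R^d$ be a set of vectors $\om$ satisfying
\begin{equation}\label{SD}
\Big(\sum_{0<|k|_1\le N}\frac{|k|_\bullet^2}{|k|^2\,|\om\cdot k|^2}\Big)^{1/2}\le\frac{(2N\s)^\nu}{hN}\qquad\forall\,N\ge1/\s .
\end{equation}
We write $f\doteq g$ if $f-g$ vanishes with all its derivatives wherever $\om\in\Delta$. In the next proposition and its proof, constants depend on $d,\nu$ and not on the norm $|\cdot|_\bullet$.

\begin{proposition}\label{P}
Let $F(I,x;\xi)$ be holomorphic for $|I|_\bullet<r$, $x\in\T_s$ and $\xi$ in an open subset of $\CC^d$, and real for real arguments. Assume that, for all $J\in\CC^d$,
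\begin{equation}\label{Fhyp}
|F_{II}J|\le\frac{2h}r|J|_\bullet,\qquad[F(0,\cdot)]_s\le\zeta hr,\qquad[F_I(0,\cdot)]_s\le\zeta h,\qquad\zeta\le c .
\end{equation}
Then there are $S(x;\xi,\om)$, $u(x;\xi,\om)$, $\mu(\xi,\om)$, $E(\xi,\om)$, smooth in $\om\in\R^d$, holomorphic in $\xi$ and in $x\in\T_{s-\s/2}$, and real for real arguments, such that on $\T$, with $U=\id+u$,
\begin{align}
(\om-\mu)\cdot S_x+F(S_x,x)&\doteq E,\label{E1}\\
F_I(S_x\circ U,U)-\mu&\doteq D_\om u.\label{E2}
\end{align}
Moreover, for each multi--index $\beta$,
\begin{equation}\label{Pest}
\frac{|\partial_\om^\beta S|}{\s r}+\frac{|\partial_\om^\beta S_x|_\bullet}r+\frac{|\partial_\om^\beta u|}\s+\frac{|\partial_\om^\beta\mu|}h\le C_\beta\,\zeta\,h^{-|\beta|_1}.
\end{equation}
\end{proposition}
To prove it, divide actions by $r$, frequencies by $h$ and $F$ by $hr$. We may then assume $r=h=1$.

\subsection*{General step of the KAM scheme}
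Let $\mathcal H_\mu=(\om-\mu)\cdot I+F(I,x)$ and $s-\s/4\le t\le s$. Consider a triple $(U,v,\mu)$, with $U-\id$ and $v$ holomorphic on $\T_t$, $U(\T_t)\subseteq\T_s$, and
\begin{equation}\label{ind}
|v|_\bullet,\quad\|U'-1\|,\quad\|U'^T-1\|_\bullet\ \le\ c_1,
\end{equation}
where $c_1$ is a small constant. Expand
\begin{equation}\label{exp}
\mathcal H_\mu\big(v+U'^{-T}I,\,U\big)=E+\sa(\vt)+(\om+\sbb(\vt))\cdot I+Q(I,\vt),\qquad\av\sa=0,\quad Q=O(|I|^2).
\end{equation}
Since $Q_{II}=U'^{-1}F_{II}U'^{-T}$, we have $|Q_{II}J|\le C|J|_\bullet$ for $|I|_\bullet<1/4$. Put $Q_2=Q_{II}(0,\cdot)$. By the Schwarz lemma,
\begin{equation}\label{Q}
|Q|+|Q_I-Q_2I|\le C|I|_\bullet^2\qquad(|I|_\bullet<1/4).
\end{equation}

\begin{lemma}[KAM step]\label{step}
Let $\delta\le\s/32$, $\Lambda=(\s/\delta)^\nu$ and $N\ge1/\s$. Let $\om\in\CC^d$ be within $\frac12(2N\s)^{-\nu}$ of $\Delta$. Assume $[\sa]_t+[\sbb]_t\le e\le c_1\Lambda^{-2}$. Then there are $m\in\CC^d$ and functions $g,w$ such that $|m|\le Ce$ and, on $\T_{t-2\delta}$,
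\begin{equation}\label{gw}
\delta^{-1}|g|+|\nabla g|_\bullet+\delta^{-1}|w|+\|w'\|+\|w'^T\|_\bullet\le C\Lambda^2e .
\end{equation}
With $W=\id+w$, the triple $U_+=U\circ W$, $v_+=(v+U'^{-T}\nabla g)\circ W$, $\mu_+=\mu+m$ satisfies
\[
|E_+-E|\le Ce,\qquad[\sa_+]_{t-4\delta}+[\sbb_+]_{t-4\delta}\le C\Big(\frac1{N\delta}+\Lambda^3e\Big)e .
\]
The construction preserves reality and holomorphic dependence on $(\xi,\om)$.
\end{lemma}
\begin{proof}
With $T_N$ and $\cR$ as in \S\,B.1, put
\[
g=\cR(m\cdot v-\sa),\qquad B=\sbb-U'^{-1}m+Q_2\nabla g,\qquad w=\cR B,
\]
and determine $m$ by $\av B=0$. This is a linear equation. By Lemma~\ref{L2}(iii) with loss $\s/2$, its matrix is within $Cc_1$ of the identity and its right side is at most $Ce$. Hence $|m|\le Ce$. The same lemma with loss $\delta$ gives $\delta^{-1}|g|+|\nabla g|_\bullet\le C\Lambda e$ on $\T_{t-\delta}$, so that $[B]_{t-\delta}\le C\Lambda e$. A further application gives \eqref{gw}; for the last two terms use $w'^TJ=\nabla\cR(B\cdot J)$ and $|J|\le|J|_\bullet$.

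Now substitute $(\nabla g\circ W+W'^{-T}I,\,W)$ for $(I,\vt)$ in \eqref{exp}, and replace $\mu$ by $\mu+m$. Since $W'\om=\om+T_NB$, we obtain
\begin{align*}
E_++\sa_+&=E-m\cdot\av v+\big\{(1-T_N)(\sa-m\cdot v)+(\sbb-U'^{-1}m)\cdot\nabla g+Q(\nabla g,\cdot)\big\}\circ W,\\
W'\sbb_+&=(1-T_N)B+(B\circ W-B)+\big\{Q_I(\nabla g,\cdot)-Q_2\nabla g\big\}\circ W .
\end{align*}
Write $B\circ W-B=\int_0^1B'(\id+zw)\,w\,dz$. By \eqref{Q} and Lemma~\ref{L2}(i),(ii), in the norm $[\cdot]_{t-4\delta}$ the truncation term in the first line is at most $Ce/(N\delta)$, and each quadratic term is at most $C\Lambda^3e^2$ (at most $C\Lambda^2e^2$ in the first line).

For the remaining term $(1-T_N)B$, the same lemma gives only $C\Lambda e/(N\delta)$. To avoid the factor $\Lambda$, we estimate $Q_2\nabla g$ separately when $N\delta\ge\Lambda$: Lemma~\ref{L2}(ii) with $p=2$ gives
\[
[(1-T_N)B]_{t-2\delta}\le C\Lambda e/(N\delta)^2\le Ce/(N\delta).
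\]
We shall use the lemma only for $N\delta\ge\Lambda$, and \emph{this inequality is to be counted among its hypotheses}.
\end{proof}

\subsection*{Iteration and convergence}
Start from $(U_0,v_0,\mu_0)=(\id,0,0)$ and $t_0=s$. With a large constant $N_*$, set
\[
\delta_j=2^{-j-5}\s,\quad t_{j+1}=t_j-4\delta_j,\quad\Lambda_j=2^{(j+5)\nu},\quad N_j=\frac{N_*\Lambda_j}{\delta_j},\quad e_j=2\zeta\,2^{-j(j+1)/2},
\]
and $h_j=\frac12(2N_j\s)^{-\nu}$. Then $t_j>s-\s/4$ and $N_j\delta_j\ge\Lambda_j$. Choose first $N_*$ large and then $\zeta$ small. We get, for all $j$,
\[
C\Big(\frac1{N_j\delta_j}+\Lambda_j^3e_j\Big)\le2^{-j-1}=\frac{e_{j+1}}{e_j},\qquad\sum_j\Lambda_j^2e_j\le C\zeta .
\]
By \eqref{gw} and the chain rule, the quantities in \eqref{ind} remain below $C\zeta\le c_1$. So Lemma~\ref{step} applies at every step $j$, for $\om\in\cB_{h_j}(\Delta)$.

We have $|U_{j+1}-U_j|\le C\s\Lambda_j^2e_j$, hence $|U_j-\id|\le\s/8$. Thus $U_j$ has a holomorphic inverse on $\T_{s-\s/2}$. There we define $S_0=0$ and $S_{j+1}=S_j+g_j\circ U_j^{-1}$. By induction $\nabla S_j=v_j\circ U_j^{-1}$, and
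\[
\s^{-1}|S_{j+1}-S_j|+|\nabla(S_{j+1}-S_j)|_\bullet\le C\Lambda_j^2e_j .
\]
Choose $\psi_j\in C^\infty(\R^d)$ equal to $1$ on $\Delta_{h_j/4}$, supported in $\Delta_{h_j/2}$, and with $|\partial^\beta\psi_j|\le C_\beta h_j^{-|\beta|_1}$. Put $S=\sum_j\psi_j(\om)(S_{j+1}-S_j)$, and define $u$, $\mu$, $E-E_0$ in the same way. The sequences $\Lambda_j$ and $h_j^{-1}$ are geometric and independent of $\s$. Hence $\sum_j\Lambda_j^2e_jh_j^{-l}\le C_l\zeta$ for \emph{every} $l$, and Cauchy estimates in $\om$ give \eqref{Pest}.

At $\om\in\Delta$, the derivatives of $S,U,\mu,E$ are the limits of those of $S_j,U_j,\mu_j,E_j$. By \eqref{exp}, the latter satisfy \eqref{E1} and \eqref{E2} with errors $\sa_j\circ U_j^{-1}$ and $U_j'\sbb_j$. These errors are holomorphic in $\om\in\cB_{h_j}(\Delta)$, and are at most $C\s^{-d/2}e_j$ on $\T$. So all their $\om$--derivatives tend to zero on $\Delta$. Proposition~\ref{P} is proved.\qed

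\subsection*{Conclusion of the proof of Theorem~\ref{T1}}
{\it Step 1: application of Proposition~\ref{P}.} Take $|\cdot|_\bullet=|\cdot|$ and $\Delta=\Dio$. For $\om\in\Delta$, the numbers $\om\cdot k$ with $|k|_1\le N$ are $\alpha(2N)^{-\tau}$--separated. So $\sum_{0<|k|_1\le N}|\om\cdot k|^{-2}\le4(2N)^{2\tau}\alpha^{-2}$, which is \eqref{SD}; this is R\"ussmann's argument. Let
\[
r=\min\{h/\sM,\rho/4\},\qquad\zeta=\se/(hr).
\]
Since $(\se/h\rho)^2\le\eta^2/\theta$, we have $\se/(h\rho)\le\eta$ and $\zeta\le4\eta$. For $\xi\in\cB_{\rho/2}(D)$, the function
\[
F=H(\xi+I,x)-K(\xi)-K_y(\xi)\cdot I
\]
satisfies \eqref{Fhyp}, because $\|F_{II}\|\le\sM+C\eta/\sL\le2\sM$. We obtain $S,U,\mu,E$. On $\T$, the function $v=S_x\circ U$ satisfies $|v|\le C\se/h<r$ and $\|v_\om\|\le C\se/h^2$.

\medskip\noindent{\it Step 2: the frequency equation.} We must solve $\om=K_y(\xi)+\mu$. Using only the size of $\mu$ would cost a factor $\theta$. The point is that the main part of $\mu$ is a translation of the actions. Define
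\[
\bar v=\av v,\qquad z=\av{H_y(\xi+v,U)}-K_y(\xi+\bar v).
\]
The average of \eqref{E2} reads
\begin{equation}\label{avg}
K_y(\xi)+\mu\doteq K_y(\xi+\bar v)+z .
\end{equation}
Expand $K_y$ at $\xi+\bar v$. The linear term has zero mean, so
\[
z=\Big\langle\int_0^1(1-t)K_{yyy}\big(\xi+\bar v+t(v-\bar v)\big)[v-\bar v,v-\bar v]\,dt\Big\rangle+\e\av{P_y(\xi+v,U)} .
\]
By Cauchy estimates and \eqref{Pest},
\begin{equation}\label{z}
|z|\le C\frac\se\rho,\qquad
\|z_\om\|\le C\frac\se{h\rho}\Big(\frac{\sM\se}{h^2}+\frac{\sM\se^2}{h^3\rho}+\frac\se{h\rho}+\zeta\Big)\le C\eta\frac\se{h\rho}.
\end{equation}
Cauchy estimates in $\xi$ then give, on $D_{2\rho/5}\times\R^d$,
\begin{equation}\label{der}
\|\bar v_\xi\|+\sM\|\bar v_\om\|+\sL\|z_\xi\|+\|z_\om\|\le C\eta .
\end{equation}
So for $\xi\in D_{2\rho/5}$ the map $\om\mapsto K_y(\xi+\bar v)+z$ is a contraction of $\R^d$. Its fixed point $\Omega(\xi)$ is smooth, and $\|\Omega'\|\le C\sM$.

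\medskip\noindent{\it Step 3: the map $Y^*$.} Let $y\in D_{\rho/4}$, $\om=K_y(y)$, and let $G$ be as in Lemma~\ref{G}. The map
\[
\xi\mapsto G\big(y,-z(\xi,\om)\big)-\bar v(\xi,\om)
\]
takes values within $C\se(\sL/\rho+1/h)\le C\eta\rho$ of $y$. By \eqref{der} it is a contraction of the closed ball of radius $\rho/20$ around $y$. Its fixed point $Y^*(y)$ is smooth in $y$. Applying $K_y$ to the identity $\xi+\bar v=G(y,-z)$ gives $\Omega\circ Y^*=K_y$. Hence $Y^*(y)$ determines $\om$, then $z$ and $G(y,-z)$, and therefore $y$. So $Y^*$ is injective.

Put $T=K_{yy}(\xi+\bar v)^{-1}$. By Lemma~\ref{G}, $G_y=TK_{yy}(y)$ is within $C\eta$ of the identity. Differentiating the fixed point equation,
\[
(1+\bar v_\xi+Tz_\xi)\,\partial Y^*=G_y-(\bar v_\om+Tz_\om)K_{yy}(y)=T\,(1-T^{-1}\bar v_\om-z_\om)\,K_{yy}(y).
\]
The last expression and \eqref{der} give $|\det\partial Y^*-1|\le C\eta$. The middle one gives $\|\partial Y^*-1\|\le C\eta+C\theta\|z_\om\|$. Since $\theta\se/(h\rho)\le\eta\sL h/\rho$, \eqref{e1} follows from \eqref{z}.

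\medskip\noindent{\it Step 4: the conjugacy.} Put $\hat S(\xi,x)=S(x;\xi,\Omega(\xi))$ and $K_*(\xi)=K(\xi)+E(\xi,\Omega(\xi))$. From now on $\doteq$ refers to the set $\{\Omega(\xi)\in\Dio\}$, which contains $\DD_*$. By \eqref{avg}, $\Omega-\mu\doteq K_y(\xi)$. So \eqref{E1} and \eqref{E2} become
\begin{equation}\label{HJ}
H(\xi+\hat S_x,x)\doteq K_*,\qquad H_y(\xi+\hat S_x,x)\circ U\doteq D_\Omega U .
\end{equation}
On $D_{2\rho/5}\times\T_{s-\s/2}$ we have $|\hat S_x|\le C\se/h\le C\eta\rho$ and
\[
\s^{-1}|\hat S_\xi|+\|\hat S_{x\xi}\|\le C\frac\se h\Big(\frac1\rho+\frac\sM h\Big)\le C\eta .
\]
Hence $\Theta=x+\hat S_\xi(\xi,x)$ has a holomorphic inverse $\id+u_*$ on $\T_{s_*}$. The generating function $\xi\cdot x+\hat S$ thus defines a symplectic map $\phi_*:(\xi,\Theta)\mapsto(\xi+\hat S_x,x)$, which satisfies \eqref{e2} and \eqref{c2}. For fixed $x$, the map $\xi\mapsto\xi+\hat S_x$ moves points by at most $C\eta\rho$, and its derivative is within $C\eta$ of the identity. So $\phi_*$ is injective on $D_{\rho/3}\times\T$. Brouwer's theorem, applied to this map and to $Y^*$ on balls of radius $\rho/20$, gives \eqref{cover}.

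\medskip\noindent{\it Step 5: frequencies and non--degeneracy.} Differentiating the first relation in \eqref{HJ} in $\xi$ gives $\Theta_xH_y\doteq\partial K_*$. With the second relation, $D_\Omega(\Theta\circ U)\doteq\partial K_*$. Averaging over $\T$ gives $\Omega\doteq\partial K_*$, which proves \eqref{c1}. It also gives $(\partial^2K_*\circ Y^*)\,\partial Y^*=K_{yy}$ on $\DD^*$, so $\partial^2K_*$ is invertible on $\DD_*$.\qed

\section{Tools}
\subsection{Mean--square estimates}
Fix an even $\chi\in C_c^\infty(\{|\cdot|_1<1\})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
\[
T_Nf=\sum_k\chi(k/N)f_ke^{ik\cdot x},\qquad\cR f=\sum_{k\ne0}\frac{\chi(k/N)f_k}{i\om\cdot k}e^{ik\cdot x},
\]
so that $D_\om\cR f=T_Nf-\av f$.

\begin{lemma}\label{L2}
Let $f$ be holomorphic on $\T_t$.
\begin{itemize}
\item[\rm(i)] If $w$ is holomorphic on $\T_{t-\delta}$ with $|w|\le\delta$ and $\|w'\|\le\frac12$, then $[f\circ(\id+w)]_{t-2\delta}\le C[f]_t$.
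\item[\rm(ii)] $[\nabla f]_{t-\delta}\le C\delta^{-1}[f]_t$, and $[f-T_Nf]_{t-\delta}\le C(N\delta)^{-p}[f]_t$ for $p=1,2$.
\item[\rm(iii)] Let $\om_0$ satisfy \eqref{SD} with $h=1$. Let $N\ge1/\s$, $|\om-\om_0|\le\frac12(2N\s)^{-\nu}$ and $\delta\le\s$. Then $\delta^{-1}|\cR f|+|\nabla\cR f|_\bullet\le C(\s/\delta)^\nu[f]_t$ on $\T_{t-\delta}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By the mean value inequality, the average of $|f\circ(\id+w)|^2$ over $\{{\rm Im}\,x=b\}$ is at most $C\delta^{-d}$ times its integral over $\{|{\rm Im}\,x-b|<\delta\}$. The map $\id+w$ sends this set injectively into $\{|{\rm Im}\,x-b|<2\delta\}$, with Jacobian at least $c$. Now change variables.

(ii) Derivatives are bounded by Cauchy's formula. The operator $T_N$ is the convolution with a Schwartz kernel at scale $1/N$, with integral $1$ and vanishing first moments. Apply Taylor's formula.

(iii) By \eqref{SD}, $|\om\cdot k|\ge\frac12|\om_0\cdot k|$ for $|k|_1\le N$. Writing $e^{-|k|_1\delta}=\int_{|k|_1}^\infty\delta e^{-\delta n}dn$, we also get from \eqref{SD}
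\[
\sum_{k\ne0}\frac{|k|_\bullet^2\,e^{-|k|_1\delta}}{|k|^2|\om_0\cdot k|^2}\le(2\s)^{2\nu}\int_0^\infty\delta e^{-\delta n}\max(n,1/\delta)^{2\nu-2}dn\le C\delta^2(\s/\delta)^{2\nu}.
\]
By Parseval's identity, $\sum|f_k|^2e^{2|k|_1t}\le C[f]_t^2$. Conclude by the Cauchy--Schwarz inequality, using $|k|\le|k|_\bullet$ and $|k|e^{-|k|_1\delta/2}\le C/\delta$.
\end{proof}

\subsection{The frequency map}
In the next two lemmas we assume \eqref{hyp}; the constants do not depend on $\sM$.

\begin{lemma}\label{G}
For $y\in\cB_{\rho/2}(D)$ and $|z|<\rho/(2\sL)$ there is a holomorphic map $G(y,z)$, real for real arguments and injective in $y$, with $K_y(G)=K_y(y)+z$ and $|G-y|\le\sL|z|$. It satisfies $G_z=K_{yy}(G)^{-1}$ and $G_y=K_{yy}(G)^{-1}K_{yy}(y)$. On $D_{\rho/4}$, $\|G_y-1\|\le C\sL|z|/\rho$.
\end{lemma}
\begin{proof}
Take the time--one map of the vector field $K_{yy}(y)^{-1}z$. The last bound is a Cauchy estimate.
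\end{proof}

The next lemma is analogous to the stability of the Hessian of a self--concordant function on its Dikin ellipsoids \cite{NN}.

\begin{lemma}\label{cell}
Let $y_1\in D_{\rho/2}$, $A=K_{yy}(y_1)$, and $I\in\CC^d$ with $\sL|AI|\le c\rho$. Then
\[
\|K_{yy}(y_1+I)A^{-1}-1\|\le C\sL|AI|/\rho .
\]
\end{lemma}
\begin{proof}
Let $T=K_{yy}^{-1}$, so that $\|\partial_iT\|\le C\sL/\rho$ on $\cB_{3\rho/4}(D)$. By the symmetry of third derivatives, the $i$--th component of $K_{yyy}[I,J]$ is
\[
I\cdot(\partial_iK_{yy})J=-K_{yy}I\cdot(\partial_iT)K_{yy}J .
\]
Hence $X(t)=K_{yy}(y_1+tI)A^{-1}$ satisfies $\|\dot X\|\le C\sL\rho^{-1}|AI|\,\|X\|^2$ and $X(0)=1$. Integrate over $[0,1]$.
\end{proof}

\subsection{Neighbourhoods of resonances}
\begin{lemma}\label{area}
One has $\lambda\le C(d)(1+\log\theta)$. If $K$ is a polynomial, then $\lambda\le C(d)\deg K$.
\end{lemma}
\begin{proof}
For any $z_1,\dots,z_n\in\CC$,
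\begin{equation}\label{boole}
\meas\Big\{z\in\R:\Big|\sum_j\frac1{z-z_j}\Big|>\frac1t\Big\}\le Cnt .
\end{equation}
Indeed, for non--real $z_j$ the imaginary part of each term is $\pm\pi$ times a Poisson kernel, and its real part is $\pi$ times the Hilbert transform of that kernel. So \eqref{boole} follows from Kolmogorov's weak $(1,1)$ inequality for the Hilbert transform. Real $z_j$ are a limit case.

Let $f=k\cdot K_y/|k|$, so that $1/\sL\le|\nabla f|\le\sM$. The set $\{q_k>1/t\}$ is covered by the $d$ sets $\{|f|<t|\partial_if|,\ |\partial_if|\ge1/\sL\}$. We bound the length of the $i$--th set on each segment of $\rB_{\rho/2}(y_0)$ parallel to the $i$--th axis, and then use Fubini's theorem. For polynomial $K$, apply \eqref{boole} to $\partial_if/f$.

In general let $\ell=1+\log\theta$. We must bound the length by $C\ell t$, so we may assume $t\le c\rho/\ell$. The segment is the diameter $(-\rho/2,\rho/2)$ of half of a disc $|z|<\rho$ on which $f$ is holomorphic. If it meets the set, then $|f|\le3\sM\rho$ on the disc, and by Cauchy's estimate $|f(z_0)|\ge\rho/(8\sL)$ for some $|z_0|\le5\rho/8$. On $|z|<7\rho/8$ write $f=bg$, where $b$ is a Blaschke product with zeros $z_1,\dots,z_n$ and $0<|g|\le3\sM\rho$. Since $|b(z_0)|\ge1/(24\theta)$, we have $n\le C\ell$. Harnack's inequality for $\log(3\sM\rho/|g|)$ gives $|g'/g|\le C\ell/\rho$ for $|z|\le\rho/2$. There, therefore,
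\[
\Big|\frac{f'}f-\sum_j\frac1{z-z_j}\Big|\le\frac{C\ell}\rho\le\frac1{2t},
\]
and \eqref{boole} applies.
\end{proof}

\subsection{Diophantine vectors close to resonances}
\begin{lemma}\label{arith}
Let $\tau\ge d-1$, $m=\min(2,d-1)$, and let $N\ge1$ be an integer. There are $\om\in\Dio$ and $k_1,\dots,k_m\in\Z^d$ such that $|k_i\cdot\om|\le C\alpha N^{-\tau}$ and $cN|n|\le|\sum n_ik_i|\le CN|n|$ for all $n\in\R^m$.
\end{lemma}
\begin{proof}
By scaling, let $\alpha=1$. If $\tau=d-1$, fix any $\om\in{\rm Dioph}_1^{d-1}$, and let $\pi$ be the orthogonal projection on $\om^\perp$. The lattices $\{(N^{-1}\pi k,\,N^{d-1}\om\cdot k):k\in\Z^d\}$ all have the same covolume, and contain no non--zero vector shorter than $c$. By Mahler's compactness criterion, they have bases in a fixed compact set of bases. Some $d-1$ vectors of such a basis project to a uniformly non--degenerate basis of $\om^\perp$. Take $m$ of them.

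If $\tau>d-1$, let $k_i=e_i+Ne_{i+1}$, where $e_i$ is the standard basis. The norm inequalities are immediate, and $k_1,\dots,k_m,e_{m+1},\dots,e_d$ is a basis of $\Z^d$. Let $(n,\hat l)$ be the coordinates of $l\in\Z^d$ in this basis. Prescribe $k_i\cdot\om=C\sqrt i\,N^{-\tau}$. Since $|n_1+\sqrt2n_2|\ge c/|n|$, the Diophantine inequalities with $\hat l=0$ hold if $C$ is large. Choose $(\om_{m+1},\dots,\om_d)$ uniformly in $[0,R]^{d-m}$. The probability that one of the other inequalities fails is at most
\[
\frac{C_N}R\sum_{\hat l\ne0}\sum_n\frac1{|\hat l|\,(|n|+|\hat l|)^\tau}\le\frac{C_N}R\sum_{\hat l\ne0}|\hat l|^{m-\tau-1}.
\]
The series converges because $\tau>d-1\ge m$, so the probability is less than $1$ for large $R$.
\end{proof}

\end{document}
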